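\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Cyclic projections and the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alexander Lytchak and Anton Petrunin that cyclic products of projections in Hadamard spaces need not be asymptotically regular.
One application of the parallelogram law yields both the theorem and its stronger version for all powers of the product.
The same computation gives an example in a smooth Hadamard manifold.
\end{abstract}

\section{Introduction}

Let $C_1,\dots,C_k$ be nonempty closed convex sets in a Hilbert space $X$, and let $P_j\colon X\to C_j$ be the closest-point projections.
The method of cyclic projections iterates the map $P=P_1\circ\dots\circ P_k$.
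This map is called \emph{asymptotically regular} if $d(P^n(x),P^{n+1}(x))\to0$ for every $x\in X$, where $d$ denotes the distance.

Two results form the background.
\emph{If the sets have a common point, then every orbit of $P$ converges weakly to such a point} \cite{bregman}.
\emph{Whether they have one or not, $P$ is asymptotically regular}; this is a theorem of Heinz Bauschke \cite{bauschke}.

The map $P$ is also defined when $X$ is a Hadamard space, that is, a complete CAT(0) space; our reference for these spaces is \cite{BH}.
In this setting, \emph{$P$ is asymptotically regular if the sets have a common point} \cite{ALN} \emph{or if $k=2$} \cite{LP}.
Miroslav Ba\v{c}\'ak asked whether Bauschke's theorem holds here in general \cite[Problem 6.13]{bacak}.
Alexander Lytchak and Anton Petrunin showed that it does not.
Part (a) below is the main theorem of their paper \cite{LP}, and part (b) is the stronger version from its appendix.

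\begin{theorem}\label{thm:main}
For every $k\ge3$ there are a Hadamard space $X$ and compact convex sets $C_1,\dots,C_k\subset X$ such that

{\rm(a)} the map $P=P_1\circ\dots\circ P_k$ is not asymptotically regular;

{\rm(b)} moreover, no power $P^m$, $m\ge1$, is asymptotically regular.
\end{theorem}

In Section~\ref{sec:cones} we prove both parts at once.
Our space is $Y\times Y$, where $Y$ is a flat cone with total angle greater than $2\pi$.
The set $C_j$ consists of the pairs $(q_j+v,\,q_j-v)$, where $q_j\in Y$ is a fixed point and $v$ is a short vector at $q_j$.
By the parallelogram law, projecting one such set to another amounts to parallel transport of $v$.
Since $q_1,q_2,q_3$ surround the tip of the cone, $v$ comes back rotated.

The paper \cite{LP} uses two different constructions.
For (a), it places three segments in a product of two tripods and follows their orientations through a diagram of three flat squares.
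For (b), it takes the cone over a twisted quotient of the universal cover of a tube in $\mathbb S^3$.
The curvature bound there comes from the Alexander--Berg--Bishop theorem \cite{ABB} and two applications of the generalized Hadamard--Cartan theorem.
Here a single identity replaces both arguments.
Beyond the definitions, we use only that the cone $Y$ is a Hadamard space and that products of Hadamard spaces are Hadamard.

For (a) alone, the identity can be applied to a tripod in place of the cone.
This takes a few lines and is done in Section~\ref{sec:tripods}.
It leads back to essentially the first example of \cite{LP}, so in that section only the argument is simplified; we do not claim a smaller space.

Our construction borrows from both examples in \cite{LP}.
Antidiagonal sets in a product come from the first; rotating discs at the vertices of a triangle around the tip of a cone come from the second.
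The new step is to obtain the rotation from the holonomy of the cone itself, so that no twisted space has to be built.
Describing parallel transport by parallelograms is a classical idea, familiar from Schild's ladder.

Lytchak and Petrunin expected that their second example could be made smooth, at the cost of technical work.
In our example one only has to round off the tip of $Y$.
This is done in the appendix, and it gives the following.

\begin{theorem}\label{thm:smooth}
In Theorem~\ref{thm:main}, the space $X$ can be taken to be a smooth four-dimensional Hadamard manifold.
\end{theorem}

\section{Three discs in a product of two cones}\label{sec:cones}

\begin{proof}[Proof of \ref{thm:main}]
Fix $\theta\in(\frac{2\pi}3,\pi)$ with $\theta/\pi$ irrational, and put $\omega=e^{i\theta}$.
Let $Y$ be the Euclidean cone over a circle of length $3\theta$.
Its points have polar coordinates $(\rho,\varphi)$, with $\varphi$ taken modulo $3\theta$.
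By the definition of the cone metric,
\[
d\bigl((\rho,\varphi),(\rho',\varphi')\bigr)=|\rho e^{i\varphi}-\rho'e^{i\varphi'}|
\qquad\text{if}\quad|\varphi-\varphi'|\le\pi.
\]
The cone over a circle of length at least $2\pi$ is a Hadamard space \cite[II.3.14]{BH}, and so is a product of two Hadamard spaces \cite[II.1.15]{BH}.
Thus $X=Y\times Y$ is a Hadamard space.

Let $D=\{v\in\mathbb C:|v|\le r\}$, where $0<r<\cos\frac\theta2$; then $|\arg(1+v)|<\frac{\pi-\theta}2$ for $v\in D$.
For $j$ modulo $3$, define $f_j\colon D\to Y$ in polar coordinates by
\[
f_j(v)=\bigl(|1+v|,\ j\theta+\arg(1+v)\bigr).
\]
The distance formula gives
\begin{equation}\label{eq:dist}
d\bigl(f_j(v),f_j(w)\bigr)=|v-w|,
\qquad
d\bigl(f_j(v),f_{j+1}(w)\bigr)=|(1+v)-\omega(1+w)|.
\end{equation}

Set $c_j(v)=(f_j(v),f_j(-v))$ and $C_j=c_j(D)\subset X$.
The map $c_j$ multiplies all distances by $\sqrt2$, so $C_j$ is compact and convex.
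By \eqref{eq:dist} and the parallelogram law,
\begin{equation}\label{eq:par}
\begin{aligned}
d\bigl(c_j(v),c_{j+1}(w)\bigr)^2
&=|(1-\omega)+(v-\omega w)|^2+|(1-\omega)-(v-\omega w)|^2\\
&=2\,|1-\omega|^2+2\,|v-\omega w|^2.
\end{aligned}
\end{equation}
For fixed $w\in D$, the minimum is attained at $v=\omega w\in D$.
Hence $P_j(c_{j+1}(w))=c_j(\omega w)$.
As $c_4=c_1$, the map $P=P_1\circ P_2\circ P_3$ satisfies
\[
P(c_1(w))=c_1(\omega^3w).
\]
So for any $m\ge1$, consecutive points in the $P^m$-orbit of $c_1(r)$ are at the constant distance $\sqrt2\,r\,|\omega^{3m}-1|$.
It is positive because $\theta/\pi$ is irrational.
This proves (a) and (b) for $k=3$.

For larger $k$, repeat the last set; since $P_3\circ P_3=P_3$, the map $P$ does not change.
\end{proof}

\section{Three segments}\label{sec:tripods}

Identity \eqref{eq:par} has a real form, with $\omega=-1$.
It gives the following proof of part (a), which can be read independently of Section~\ref{sec:cones}.
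The space, and essentially the segments, are those of \cite[Section 2]{LP}.

\begin{proof}[Second proof of \ref{thm:main}(a)]
Let $Y$ be a tree with three legs of length $2$ issuing from one point $o$; then $X=Y\times Y$ is a Hadamard space \cite[II.1.15]{BH}.
For $|t|\le1$, let $f_j(t)$ be the point of the $j$th leg at distance $1+t$ from $o$.
The map $c_j(t)=(f_j(t),f_j(-t))$ parametrizes a geodesic segment $C_j$.
For $j\ne l$,
\[
d\bigl(c_j(s),c_l(t)\bigr)^2=(2+s+t)^2+(2-s-t)^2=8+2(s+t)^2,
\]
so $P_j(c_l(t))=c_j(-t)$.
Therefore $P_1\circ P_2\circ P_3$ swaps the distinct points $c_1(1)$ and $c_1(-1)$.
For $k>3$, repeat the last set.
\end{proof}

\section*{Appendix: Two smooth surfaces}

A Hadamard manifold is a complete simply connected Riemannian manifold of nonpositive sectional curvature.
Such a manifold is a Hadamard space, and all its geodesics are minimizing \cite[II.1A.6, II.4.1, II.1.4]{BH}.

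\begin{proof}[Proof of \ref{thm:smooth}]
Keep $\theta$, $\omega$, $r$ and $D$ from Section~\ref{sec:cones}.
The argument there uses only \eqref{eq:dist} and the fact that $Y$ is a Hadamard space.
So it suffices to find a two-dimensional Hadamard manifold $Y'$ with three maps $f_j\colon D\to Y'$ satisfying \eqref{eq:dist}; then $X=Y'\times Y'$ is the required manifold.

Put $a=\frac{3\theta}{2\pi}>1$ and $\delta=\cos\frac\theta2-r>0$.
Choose a smooth convex function $h$ on $[0,\infty)$ such that $h(t)=t$ near $0$ and $h'(t)=a$ for $t\ge\delta$.
Let $Y'$ be the plane with the metric $dt^2+h(t)^2d\psi^2$, written in polar coordinates $(t,\psi)$.
This metric is smooth and complete, and its curvature is $-h''/h\le0$.
Thus $Y'$ is a Hadamard manifold.

On the region $t>\delta$, use the coordinates $\rho=h(t)/a$ and $\varphi=a\psi$.
The metric becomes $d\rho^2+\rho^2d\varphi^2$, with $\varphi$ taken modulo $3\theta$.
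Since $h(\delta)<a\delta$, these coordinates cover all values $\rho\ge\delta$.
As $|1+v|\ge1-r>\delta$ on $D$, we can define $f_j\colon D\to Y'$ by the same formula as before.

Consider the half-plane $H=\{z\in\mathbb C:\Re(e^{-i\theta/2}z)\ge\delta\}$.
It contains the discs $1+D$ and $\omega(1+D)$, by the choice of $\delta$.
Each of its points can be written as $\rho e^{i\varphi}$ with $\rho\ge\delta$ and $|\varphi-\frac\theta2|<\frac\pi2$.
The map
\[
H\to Y',\qquad \rho e^{i\varphi}\mapsto(\rho,\ j\theta+\varphi),
\]
preserves the Riemannian metric, so it takes line segments to geodesics of the same length.
These geodesics are minimizing; hence the map preserves distances.
It sends $1+v$ to $f_j(v)$ and $\omega(1+w)$ to $f_{j+1}(w)$, and \eqref{eq:dist} follows.
\end{proof}

\end{document}
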